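\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\hf}{\tfrac12}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Translation functors and the lowest descent]{Translation functors, branching problems, and the lowest Bessel descent of irreducible representations of $U(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the restriction of an arbitrary irreducible Casselman--Wallach representation $\pi$ of $U(p,q)$ to smaller unitary groups. Among the irreducible representations that occur in Bessel models of $\pi$ there is a canonical lowest one, $\partial\pi$. We compute it, determine the first occurrence index of $\pi$, and show that $\pi$ is recovered from $\partial\pi$ and its own infinitesimal character. No temperedness, unitarity, regularity or integrality is assumed.

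The proofs rest on translations of symmetry breaking operators across fences. For regular integral infinitesimal characters we determine exactly when such a translation vanishes.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex hermitian space of signature $(p,q)$, with $p\ge1$ and $n=p+q$. Let $W\subset V$ be a subspace of signature $(p-1-k,q-k)$, $k\ge0$. For irreducible Casselman--Wallach representations $\pi$ of $U(V)$ and $\sigma$ of $U(W)$, write $m(\pi,\sigma)$ for the dimension of the space of Bessel functionals on $\pi\otimes\sigma^\vee$ \cite{GGP}. When $k=0$,
\[
m(\pi,\sigma)=\dim\Hom_{U(W)}(\pi|_{U(W)},\sigma).
\]
One has $m(\pi,\sigma)\le1$ \cite{SZ,JSZ}. We call $\sigma$ a \emph{partner} of $\pi$ if $m(\pi,\sigma)=1$.

The multiplicity is known for discrete series \cite{He}, for tempered representations \cite{BP,Xue}, and for standard modules \cite{Chen}. These results do not say whether a functional on a reducible standard module descends to its Langlands quotient. For $p$-adic general linear groups that question was answered by Chan \cite{Chan}; see also \cite{Pa}. His theory builds on Zelevinsky's highest derivative \cite{Ze}, which attaches to each irreducible representation a canonical irreducible representation of a smaller group. Archimedean derivatives for $GL_n$ are studied in \cite{AGS}. For classical groups the corresponding object is the first local descent, which has been determined for generic $L$-parameters \cite{JZ,CJLZ}.

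This article treats all irreducible representations of $U(p,q)$. Here the first descent need not have finite length: a discrete series of $U(1,1)$ already has infinitely many partners on $U(1)$. We show that it has a canonical lowest member.

Regard an infinitesimal character as a multiset of complex numbers, called \emph{labels}. Put $\N=\{0,1,2,\dots\}$, and let $N_\sigma(c)$ be the number of labels of $\sigma$ in $c+\N$. Let $a_0$ be the smallest label of $\pi$ in $\Lambda_V=\Z+\frac{n+1}2$, or any fixed element of $\Lambda_V$ if there is no such label. Our first main result is the following.

\begin{theorem}[Lowest Descent]\label{thm:main}
Let $\pi$ be an irreducible Casselman--Wallach representation of $U(p,q)$, $p\geq1$. There are an integer $k_0\ge0$ and a partner $\partial\pi$ of $\pi$ on $U(p-1-k_0,q-k_0)$ such that every partner $\sigma$ of $\pi$, on any $U(p-1-k,q-k)$, satisfies:
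\begin{enumerate}
\item[(i)] $k\le k_0$;
\item[(ii)] $N_\sigma(c)\ge N_{\partial\pi}(c)$ for all $c\in\C$ outside $a_0-\hf-\N$;
\item[(iii)] if $\sigma$ and $\partial\pi$ have the same infinitesimal character, then $\sigma\simeq\partial\pi$.
\end{enumerate}
At most one label of $\partial\pi$ lies in $a_0-\hf-\N$. If there is one, it can be placed anywhere in this set, and we normalize it to be $a_0-\hf$.
\end{theorem}

In particular, for unitary characters $\chi_i$ of $\C^\times$ in general position,
\[
\chi_1\times\dots\times\chi_{k_0}\rtimes\partial\pi
\]
is an irreducible quotient of $\pi|_{U(p-1,q)}$. No family of quotients of this form has more continuous parameters.

Our second main result computes $\partial\pi$. In Definition~\ref{def:sweep} we add two labels to $\pi$ and push all labels to the left, in one pass, by translation functors. The result is an irreducible representation $\pi^\natural$ of $U(p+1,q+1)$. In each coset of $\Z$ in $\C$, call the leftmost label of $\pi^\natural$ a \emph{first row}. Let $w$ be the total multiplicity of the first rows.

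\begin{theorem}[Formula for the Descent]\label{thm:formula}
The labels of $\partial\pi$ are the numbers $c-\hf$, where $c$ runs over the labels of $\pi^\natural$ outside the first rows, together with $a_0-\hf$ if $w$ is even. Thus $2k_0+1$ is the largest odd integer not exceeding $w-2$. The Langlands parameter of $\partial\pi$ is given by the finite algorithm of Section~\ref{subsec:algorithm}.
\end{theorem}

Our third main result says that the descent loses no information.

\begin{theorem}[Recovery of $\pi$]\label{thm:inj}
Let $\pi$ and $\pi'$ be irreducible representations of $U(p,q)$ with the same infinitesimal character. If $\partial\pi\simeq\partial\pi'$, then $\pi\simeq\pi'$.
\end{theorem}

Theorem~\ref{thm:main} determines the lowest term of the branching law of every $\pi$. It does not decide $m(\pi,\sigma)$ for an arbitrary pair, and we do not settle that problem.

The method starts from the work of Harris, Kobayashi and Speh \cite[\S5]{HKS}. They tensor a symmetry breaking operator with the standard representation, and show that the result is non-zero when no label of one representation passes a label of the other, that is, when no \emph{fence} \cite{KS} is crossed. We attach an integer to each fence, the order of the translated operator, and use these integers to move operators across fences. They also ask how far a string of translations can be continued \cite[\S5.5]{HKS}. Theorem~\ref{thm:fence} says exactly which fences can be crossed, for all irreducible pairs with regular integral infinitesimal characters.

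Two further ingredients are borrowed. The reduction to an open orbit is that of M\oe glin and Waldspurger \cite{MW}, in its archimedean form \cite{Chen}. The structure of the translate of an irreducible module is due to Chuang and Rouquier \cite{CR}. Our use of translation functors imitates the use of derivatives for $p$-adic groups.

\medskip
\noindent\emph{An outline of the article.}
Part~\ref{part:1} fixes the parameters (Section~\ref{sec:conv}), recalls known results on restriction (Section~\ref{sec:prelim}), and develops the calculus of translated operators (Section~\ref{sec:trans}). Part~\ref{part:2} contains the applications. In Section~\ref{sec:reduced} we prove the uniqueness of a partner none of whose labels can be moved to the left. The three theorems above follow in Section~\ref{sec:proofs}, and Section~\ref{sec:fence} treats the crossing of a fence. Part~\ref{part:3} gives examples and a guide to the notation.

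\part{Symmetry breaking and translation functors}\label{part:1}

\section{Conventions and parameters}\label{sec:conv}

In this section we describe Langlands parameters by diagrams and recall how translation functors act on them. All representations are Casselman--Wallach representations of finite length. Within a coset of $\Z$, ``left'' and ``right'' refer to the usual order. We write $d_M(a)$ for the multiplicity of the label $a$ in the infinitesimal character of $M$.

\subsection{Dots and Arcs}
For $a,b\in\C$ with $a+b\in\Z$, let $\chi_{a,b}(z)=z^b\bar z^{-a}$. Every irreducible representation $\pi$ of $U(V)$ is the Langlands quotient of a normalized induced representation
\[
\chi_{a_1,b_1}\times\dots\times\chi_{a_r,b_r}\rtimes\pi_{\rm d},\qquad
\operatorname{Re}(b_1-a_1)\ge\dots\ge\operatorname{Re}(b_r-a_r)\ge0 .
\]
Here $\pi_{\rm d}$ is a discrete series or a limit of discrete series, and the case $a_i=b_i\in\Lambda_V$ is excluded.

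The unordered pairs $\{a_i,b_i\}$ are the \emph{arcs} of $\pi$. We write $[a,b]$ for an oriented arc, with left end $a$, right end $b$ and \emph{length} $\operatorname{Re}(b-a)$. The labels of $\pi_{\rm d}$ lie in $\Lambda_V$ and are called \emph{dots}. The dots are linearly ordered, and each carries a sign, as in the decorations of \cite[\S2]{HKS}; at a repeated label the signs alternate. The arcs and the signed dots form the \emph{diagram} of $\pi$, which determines $\pi$. Labels in $\Lambda_V$ are called \emph{good}.

We say that $[a',b']$ \emph{encloses} $[a,b]$ if $a-a'$ and $b'-b$ are positive integers. The representation $\chi_{a',b'}\times\chi_{a,b}$ of $GL_2(\C)$ is irreducible unless one of the two arcs encloses the other. Reordering the inducing data therefore gives the following.

\begin{itemize}
\item[(L1)] Let $[a,b]$ be an arc of $\pi$ such that $b-a$ is not a negative integer and no arc of $\pi$ encloses it. Then $\pi$ is a quotient of $\chi_{a,b}\rtimes\pi_0$, where $\pi_0$ is obtained by deleting this arc. The same holds with $a=b$ for two dots at $a$. If $z\in\Lambda_V$ lies to the right of all good labels of $\pi$, then $\chi_{z,z}\rtimes\pi$ is the direct sum of the two representations obtained by adding dots $+-$ or $-+$ at $z$.
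\end{itemize}

\subsection{Translation Functors}
Let $X=\sum E_{ij}\otimes E_{ji}$ act on $M\otimes V$ and on $M\otimes V^*$. Let $F_aM\subset M\otimes V$ and $E_aM\subset M\otimes V^*$ be the generalized eigenspaces for the eigenvalues
\begin{equation}\label{eq:eigen}
a-\tfrac{n-1}2\qquad\text{and}\qquad -a-\tfrac{n-1}2,
\end{equation}
respectively. The exact functor $F_a$ replaces one label $a$ by $a+1$, and $E_a$ replaces one label $a$ by $a-1$. Let $x$ be the nilpotent part of $X$. We use three standard facts.

\begin{itemize}
\item[(L2)] Let $\pi$ be irreducible, and put $\varepsilon=\varepsilon_a(\pi)=\max\{j:E_a^j\pi\ne0\}$. If $\varepsilon>0$, then $E_a\pi$ has irreducible head and socle, both isomorphic to a representation $e_a\pi$. One has $x^\varepsilon=0$, and the image of $x^{\varepsilon-1}$ is the socle. The same statements for $F_a$ define $f_a$, and $f_{a-1}e_a\pi=\pi$. See \cite[Proposition 5.20]{CR}, which applies by \cite{BSW}.
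\item[(L3)] Moving all the labels at one position to an adjacent empty position only relabels the diagram. Moving one label of a regular integral infinitesimal character by one step gives either zero or the Langlands quotient of the relabelled data. This is the translation principle \cite[Chapter VII]{KV}.
\item[(L4)] Suppose that all good labels of $\pi$ to the left of some point are dots. Then the same is true of every composition factor of a translate of $\pi$ which takes no label from, or to, that region. Indeed, $\pi$ is cohomologically induced in the integrally good range, or its boundary, with these labels on a compact torus. That functor is exact, takes irreducible modules to irreducible modules or zero, and commutes with the translations in question \cite[Chapters VII, VIII, XI]{KV}.
\end{itemize}

The representation $e_a\pi$ is the only composition factor of $E_a\pi$ with $\varepsilon_a=\varepsilon-1$. So $e_a$ and $f_a$ can be read off from coherent continuation, and do not involve any branching problem.

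\section{Preliminaries: Restriction of standard modules}\label{sec:prelim}

In this section we put the two groups on an equal footing and state the known results that we need.

\subsection{Realizations}
From now on, $V$ and $W$ are hermitian spaces of signatures $(p,q)$ and $(p',q')$ with
\[
(p-q)-(p'-q')=1 .
\]
Either one may be the larger. Note that $\Lambda_W=\Lambda_V+\hf$.

To \emph{pad} a representation is to induce it with unitary characters $\chi_{a,b}$ whose labels are in general position. Padding preserves irreducibility, and commutes with translation at the other labels. A \emph{realization} of $(\pi,\sigma)$ is a pair $(M,N)$ of paddings for which the two dimensions differ by one. If $M$ belongs to the larger group, a \emph{symmetry breaking operator} is a continuous map $T\colon M\to N$ equivariant for the smaller group. Otherwise it is such a map $N^\vee\to M^\vee$. In both cases it is an invariant bilinear form on $M\times N^\vee$.

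Passing to contragredients changes the signs of all labels, so it reflects the line. Every statement in Section~\ref{sec:trans} has a mirror image, proved by interchanging $V$ and $V^*$. Hence in proofs we may write the representation of the larger group first, whichever of $\pi$ and $\sigma$ it comes from.

\begin{theorem}[\cite{Chen,He,Xue}]\label{thm:known}
Let $\pi$ and $\sigma$ be irreducible.
\begin{enumerate}
\item[(a)] The dimension of the space of symmetry breaking operators is the same in all realizations, and equals the Bessel multiplicity. If it is $1$, we call $\pi$ and $\sigma$ partners.
\item[(b)] \textup{(Sign rule.)} List the dots of $\pi$ and $\sigma$ together from left to right, and reverse the signs of those of $\sigma$. If $\pi$ and $\sigma$ are partners, the resulting sequence is $+-+\dots-+$. The converse holds if neither has an arc.
\item[(c)] Let $(M,N)$ be a realization of a pair of partners, with $M$ on the smaller group. Then $(\chi\rtimes M,N)$ has a non-zero symmetry breaking operator for every character $\chi$ of $\C^\times$.
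\end{enumerate}
\end{theorem}

Parts (a) and (c) are \cite[Theorem 2(1),(3)]{Chen}. Part (b) combines \cite[Theorem 1]{Chen} with the tempered case of the Gan--Gross--Prasad conjecture. For discrete series it is He's interleaving rule \cite[\S3]{HKS}.

\subsection{The Open Orbit}
Let $V=W\oplus\C e$ and $W=W_0\oplus\C e'$ be orthogonal sums, with $e+e'$ isotropic. Put $I=\chi_{a,b}\rtimes M_0$, where $M_0$ is a representation of $U(W_0)$. The isotropic lines of $V$ not contained in $W$ form an open orbit $U(W)/U(W_0)$. Its complement is a closed orbit, possibly empty.

Restrict an operator $T\colon I\to N$ to the sections with compact support in the open orbit. By Frobenius reciprocity we obtain a symmetry breaking operator $\rho T$ for the pair $(M_0,N)$. The map $\rho$ is natural in $N$.

\begin{proposition}\label{prop:open}
The map $\rho$ is injective in each of the following cases.
\begin{enumerate}
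\item[(i)] $N$ has no label in $a-\hf-\N$, or no label in $b+\hf+\N$.
\item[(ii)] The length of $[a,b]$ is non-negative, and is at least the length of every arc of every composition factor of $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
An operator in the kernel is supported on the closed orbit. Filter it by the transversal order. If it is non-zero, we get a non-zero map to $N$ from a representation of $U(W)$ parabolically induced from $\chi_{a-1/2-i,\,b+1/2+j}$ and some smooth representation of a smaller unitary group, with $i,j\in\N$. In case (i) the action of the center of the enveloping algebra excludes this. In case (ii) it is excluded by the vanishing result that proves \cite[Theorem 2(2)]{Chen}.
\end{proof}

\section{Symmetry Breaking under Translation}\label{sec:trans}

In this section we define the order of a translated operator and prove three lemmas about it.

\subsection{Translates and Their Orders}
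Let $V=W\oplus\C e$, with basis $v_0=e$ and $v_1,\dots,v_{n-1}\in W$. Let $T\colon M\to N$ be a symmetry breaking operator.

Pairing with the $U(W)$-invariant vectors of $V^*$ and $V$ gives operators
\[
M\otimes V\to N,\qquad M\otimes V^*\to N .
\]
Their restrictions to $F_aM$ and $E_aM$ are the \emph{right} and \emph{left translates} of $T$ at the label $a$ of $M$. These are the operators studied in \cite[\S5.2]{HKS}.

For the smaller group we use the operators
\begin{align*}
T^+&\colon M\to N\otimes W, & m&\mapsto\textstyle\sum_{i\ge1}T(E_{0i}m)\otimes v_i,\\
T^-&\colon M\to N\otimes W^*, & m&\mapsto\textstyle\sum_{i\ge1}T(E_{i0}m)\otimes v_i^* .
\end{align*}
Their components in $F_aN$ and $E_aN$ are the right and left translates of $T$ at the label $a$ of $N$.

\begin{definition}[Orders]
The \emph{order} of a translate is the least $j\ge0$ such that its composition with $x^j$ is zero. We write $r_M(a)$ and $l_M(a)$ for the orders of the right and left translates at the label $a$ of $M$, and similarly $r_N(a)$ and $l_N(a)$.
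\end{definition}

We record two commutation rules. First, $E_{i0}$ kills the linear form $v_0^*$ for $i\ge1$. Therefore
\begin{equation}\label{eq:commute}
\text{right translation on $M$ commutes with }T\mapsto T^- .
\end{equation}

Second, a twofold translate $\Phi$ on $M\otimes V\otimes V$, or on $M\otimes V^*\otimes V^*$, is invariant under the flip $s$ of the last two factors. Let $X_1,X_2$ be the operators $X$ of the first and second translation. Then $sX_1=X_2s-1$. Hence $\varphi=s(X_1-X_2)+1$ interchanges $X_1$ and $X_2$, and
\begin{equation}\label{eq:hecke}
\Phi\circ\varphi=\Phi\circ(X_1-X_2+1).
\end{equation}
So, if $\Phi$ vanishes on the generalized eigenspace of $(X_1,X_2)$ for $(\xi',\xi)$, it also vanishes on the one for $(\xi,\xi')$, unless $\xi'=\xi+1$.

\begin{lemma}\label{lem:euler}
Suppose that $M$ and $N$ have infinitesimal characters and that $T\ne0$. Then, for all $a$,
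\[
r_M(a)-l_N(a+\hf)=d_M(a)-d_N(a+\hf).
\]
The same identity holds with $M$ and $N$ interchanged.
\end{lemma}

\begin{proof}
Write $X$ in block form on $M\otimes V=(M\otimes W)\oplus M$:
\[
X=\begin{pmatrix}X'&\beta\\ \gamma&\delta\end{pmatrix}.
\]
The corner entry of $(z-X)^{-1}$ is a quotient of two Capelli determinants \cite{Mo}; its residues are computed in \cite[\S5.3]{HKS}. It multiplies $T$ by
\[
g(z)=\prod_\nu\bigl(z-\nu+\tfrac n2\bigr)\Big/\prod_\lambda\bigl(z-\lambda+\tfrac{n-1}2\bigr),
\]
where $\lambda$ and $\nu$ run over the labels of $M$ and $N$. Solving the block equations gives
\begin{gather}
(0,T)(z-X)^{-1}=g(z)\bigl(T\gamma(z-X')^{-1},\,T\bigr),\label{eq:block1}\\
T\gamma(z-X')^{-1}\beta=T\bigl(z-\delta-g(z)^{-1}\bigr).\label{eq:block2}
\end{gather}

We compare poles at $z=a-\frac{n-1}2$. The left side of \eqref{eq:block1} has a pole of order $r=r_M(a)$. The map $T\gamma\colon M\otimes W\to N$ is adjoint to $T^-$. Under this adjunction, $X'$ becomes $-X-(n-1)$ on $N\otimes W^*$. So $T\gamma(z-X')^{-1}$ has a pole of order $l=l_N(a+\hf)$. The function $g$ has order $-d$, where $d=d_M(a)-d_N(a+\hf)$.

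Now \eqref{eq:block1} gives $r=\max(0,l+d)$, and \eqref{eq:block2} gives $l\ge-d$. Thus $r=l+d$. The second identity is the mirror image.
\end{proof}

We shall also use a consequence for modules with generalized infinitesimal characters:
\begin{equation}\label{eq:count}
\text{if $T\ne0$ and $d_M(a)>d_N(a+\hf)$, the right translate of $T$ at $a$ is non-zero.}
\end{equation}
To see this, multiply $T$ by central elements until it becomes a non-zero eigenvector of both centers, and apply the lemma.

\subsection{Deleting an Arc}

\begin{lemma}\label{lem:arc}
Let $T\colon I=\chi_{a,b}\rtimes M_0\to N$, where $M_0$ and $N$ have infinitesimal characters, and suppose that $\rho T\ne0$. Denote the orders of $\rho T$ by $r^0$ and $l^0$.
\begin{enumerate}
\item[(1)] $r_I(b)\ge1$ and $l_I(a)\ge1$.
\item[(2)] If $\rho$ is injective for the target $F_cN$, then $r_N(c)=r^0_N(c)$ for $c\neq b-\hf$, while $r_N(c)=\max(0,r_N^0(c)-1)$ for $c=b-\hf$.
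\item[(3)] The same holds for $E_cN$ and $l_N(c)$, with exceptional value $c=a+\hf$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $I'=\chi_{a,b+1}\rtimes M_0$, and define a $U(V)$-map
\[
\iota\colon I'\to I\otimes V,\qquad (\iota\phi)(g)=\phi(g)\otimes g(e+e').
\]
Its image lies in $F_bI$, and $X$ acts on the image by $\xi=b-\frac{n-1}2$. Decompose $\iota=\iota'+\iota_0\otimes e$, where $\iota'$ takes values in $I\otimes W$. For $g\in U(W)$ we have
\[
(\iota_0\phi)(g)=\phi(g),\qquad(\iota'\phi)(g)=\phi(g)\otimes ge'.
\]
The right translate at $b$, composed with $\iota$, is $T\iota_0$. Since $\rho(T\iota_0)=\rho T\ne0$, we get $r_I(b)\ge1$.

The $W$-component of $X\iota=\xi\iota$ reads $\beta\iota_0=(\xi-X')\iota'$. Applying $T\otimes1$ gives
\[
T^+\iota_0=(\xi-X)(T\otimes1)\iota' .
\]
Now apply $\rho$. The left side becomes $\rho(T^+)$. The operator $(T\otimes1)\iota'$ becomes $\rho T$ paired with the invariant vector $e'$. This is the sum of the right translates of $\rho T$ at the labels of $N$, which now belongs to the larger group. By \eqref{eq:eigen} for $W$, the operator $\xi-X$ is invertible on $F_cN$ unless $c=b-\hf$, and in that case it equals $-x$. This proves (2). The remaining statements are mirror images.
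\end{proof}

Apply (2) and (3) to a padding character, using Proposition~\ref{prop:open}(i), and then use Lemma~\ref{lem:euler}. We find that, for partners $\pi$ and $\sigma$, the orders at their labels do not depend on the realization. We denote them by $r_\pi$, $l_\pi$, $r_\sigma$, $l_\sigma$.

\subsection{Translation to an Irreducible Pair}
The next lemma gives a condition under which a translate is non-zero on the socle, even though it may cross a fence.

\begin{lemma}\label{lem:free}
Let $\pi$ and $\sigma$ be partners with $l_\sigma(b-\hf)=0$. Then $l_\pi(b)=\varepsilon_b(\pi)$. If this number is positive, then $e_b\pi$ and $\sigma$ are partners. Moreover, each equality $l_\pi(c)=0$ with $c\ne b-1$, and each equality $l_\sigma(c)=0$ with $c\ne b+\hf$, remains true for the new pair.

The same holds with $\pi$ and $\sigma$ interchanged.
\end{lemma}

\begin{proof}
Choose a realization $T\colon M\to N$ with $\pi$ on the larger group. We may assume that $E_bM\ne0$. Let $Y$ be its socle, on which $X$ acts by $\xi=-b-\frac{n-1}2$. Write $y\in Y$ as $\sum_{i\ge0}y_i\otimes v_i^*$, and put
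\[
T_1y=Ty_0,\qquad Sy=\textstyle\sum_{i\ge1}Ty_i\otimes v_i^*\in N\otimes W^*.
\]
Thus $T_1$ is the restriction of the left translate to $Y$. We have $(Xy)_i=-\sum_jE_{ij}y_j$ and $(E_{i0}y)_0=E_{i0}y_0-y_i$. Therefore
\begin{equation}\label{eq:two}
(X-\xi)Sy=T^-y_0,\qquad T_1^-y=T^-y_0-Sy .
\end{equation}

Suppose that $T_1=0$. Then $Sy=T^-y_0$ and $(X-\xi-1)Sy=0$. So $T^-y_0$ lies in $E_{b-1/2}N$, and it vanishes by hypothesis. Hence $Sy=0$, and $T$ kills all coordinates of all elements of $Y$. These coordinates span a non-zero $U(V)$-stable subspace of the irreducible module $M$. This forces $T=0$, a contradiction.

Thus $T_1\ne0$. By (L2), $l_\pi(b)=\varepsilon_b(\pi)$, and $e_b\pi$ is a partner of $\sigma$.

Let $l_\sigma(c)=0$ with $c\ne b+\hf$. Then $X-\xi$ is invertible on $E_cN$, and \eqref{eq:two} shows that the $E_cN$-components of $S$ and of $T_1^-$ vanish. Finally, let $l_\pi(c)=0$ with $c\ne b-1$. The twofold translate vanishes on $E_bE_cM$, so by \eqref{eq:hecke} it vanishes on $E_cE_bM$.
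\end{proof}

\part{The lowest descent}\label{part:2}

\section{Reduced Pairs}\label{sec:reduced}

In this section we introduce reduced partners, compute their infinitesimal characters, and prove their uniqueness. The main result is Theorem~\ref{thm:unique}. Everything here applies equally with the two groups interchanged.

\subsection{Definition and First Properties}
During the induction some dots collect on the far left. We keep them, but they take no part in the argument.

\begin{definition}[Reduced Partner]
Let $\pi$ and $\sigma$ be partners. A \emph{cut} is a real number, at distance more than $1$ from all good labels of $\pi$ and $\sigma$, such that all good labels to its left are dots. These dots are \emph{inert}. All other labels of $\pi$ and $\sigma$ are \emph{active}, and $|\pi|$, $|\sigma|$ denote the numbers of active labels. We call $\sigma$ a \emph{reduced} partner of $\pi$ if $l_\sigma(c)=0$ for every active label $c$ of $\sigma$.
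\end{definition}

By Lemma~\ref{lem:free} and (L3), the inert dots can be shifted as far to the left as we wish, the leftmost first, keeping their order. This only relabels the diagrams, and it preserves reducedness. We make such shifts without comment, simultaneously in all the pairs being compared.

\begin{lemma}\label{lem:size}
Let $\sigma$ be a reduced partner of $\pi$. Then $d_\sigma(c+\hf)\le d_\pi(c)$ whenever $c+\hf$ is an active label of $\sigma$, so $|\sigma|\le|\pi|$. If $\pi$ or $\sigma$ has an arc, then $\pi$ has an arc and $|\sigma|<|\pi|$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:euler} gives $d_\sigma(c+\hf)=d_\pi(c)-r_\pi(c)$ at active positions. This proves the first assertion.

Let $[a,b]$ be an arc of maximal length among the arcs of both representations. Realize its owner on the larger group. By (L1) and Proposition~\ref{prop:open}(ii), Lemma~\ref{lem:arc}(1) applies. If the arc belonged to $\sigma$, we would have $l_\sigma(a)\ge1$. So it belongs to $\pi$, and $r_\pi(b)\ge1$.
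\end{proof}

\subsection{The Sweep}

\begin{definition}[The Representations $\hat\pi$, $\pi^\natural$ and $\pi^\flat$]\label{def:sweep}
Let $\pi$ be irreducible, with a given cut.
\begin{enumerate}
\item[(1)] Add two dots at an active good position $z_0$ to the right of all good labels of $\pi$. Give them the signs $-+$ if $\pi$ is a representation of $U(V)$, and $+-$ if it is a representation of $U(W)$. The result is $\hat\pi$. In each coset of $\Z$ containing active labels of $\hat\pi$, the leftmost of them is called the \emph{first row}.
\item[(2)] In each such coset, let $a$ run from right to left over the positions to the right of the first row. At $a$, apply $e_a$ as many times as possible. The result is $\pi^\natural$.
\item[(3)] Delete all arcs of $\pi^\natural$ with an end in a first row. Shift the dots of the good first row to the left, and declare them inert. The result is $\pi^\flat$.
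\end{enumerate}
\end{definition}

The number of times that $e_a$ is applied is determined by the labels of $\hat\pi$ and $\pi^\natural$. By (L2), $\pi$ is therefore determined by its own labels together with $\pi^\natural$.

\begin{proposition}\label{prop:key}
Let $\sigma$ be a reduced partner of $\pi$.
\begin{enumerate}
\item[(1)] The active labels of $\sigma$ are the numbers $c-\hf$, where $c$ runs, with multiplicities, over the active labels of $\pi^\natural$ outside the first rows.
\item[(2)] $\pi^\flat$ is a reduced partner of $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1. Adding the two dots.}
By Lemma~\ref{lem:size}, all good labels of $\sigma$ lie to the left of $z_0$. By Theorem~\ref{thm:known}(c) and (L1), one of the two summands of $\chi_{z_0,z_0}\rtimes\pi$ is a partner of $\sigma$. The sign rule shows that it is $\hat\pi$. By Proposition~\ref{prop:open}(i) and Lemma~\ref{lem:arc}(3), $\sigma$ is a reduced partner of $\hat\pi$.

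\textbf{Step 2. The sweep.}
We apply Lemma~\ref{lem:free} to each move of the sweep. A move at $b$ can destroy the vanishing of $l_\sigma$ only at $b+\hf$. So $l_\sigma(a-\hf)=0$ still holds while we work at $a$. Hence every representation met in the sweep is a partner of $\sigma$.

When the work at $a$ is finished, the left order at $a$ is zero. The later moves preserve this. Thus
\begin{equation}\label{eq:covered}
l_{\pi^\natural}(a)=0\quad\text{for all active $a$ outside the first rows.}
\end{equation}

Let $\pi'$ be the representation reached just before the work at $a$. Then $l_{\pi'}(a)=\varepsilon_a(\pi')=d_{\pi'}(a)-d_{\pi^\natural}(a)$. Lemma~\ref{lem:euler} for the pair $(\pi',\sigma)$ gives
\begin{equation}\label{eq:defect}
d_\sigma(a-\hf)=d_{\pi^\natural}(a)+r_\sigma(a-\hf).
\end{equation}
By Lemma~\ref{lem:size}, every active label of $\sigma$ is of the form $a-\hf$ with $a$ to the right of a first row. So (1) will follow if the last term of \eqref{eq:defect} is always zero. Suppose that it is positive for some $a$.

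\textbf{Step 3. Moving a label to the far right.}
We now use a realization in which $\sigma$ is on the larger group. Write it as $T\colon M\to N$, with $M$ coming from $\sigma$ and $N$ from $\hat\pi$. In this step, $V$ denotes the standard representation of the larger group.

Fix $z\in a-\hf+\N$ to the right of all labels of $\sigma$ in its coset, and such that $\hat\pi$ has no label in $z+\hf+\N$. View infinitesimal characters as elements of the free abelian group on $\C$, and put $\alpha_j=(j+1)-(j)$ in that group. The $\alpha_j$ are linearly independent, and $F_j$ and $E_{j+1}$ shift the infinitesimal character by $\alpha_j$ and $-\alpha_j$. For $b\in z-1-\N$, let $T_b$ be the restriction of
\[
T\otimes(v_0^*)^{\otimes(z-b)}\colon M\otimes V^{\otimes(z-b)}\to N
\]
to the summand whose generalized infinitesimal character is shifted by $\alpha_b+\dots+\alpha_{z-1}$.

We claim that $T_{a-1/2}\ne0$. Consider first the pair $(\pi',\sigma)$. Its right translate at the label $a-\hf$ of $\sigma$ is non-zero by assumption. For $c>a$ we have $d_{\pi'}(c)=d_{\pi^\natural}(c)\le d_\sigma(c-\hf)$ by \eqref{eq:defect}. So once an extra label has arrived at $c-\hf$, the next right translate is non-zero by \eqref{eq:count}. We reach $z$ in this way.

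The operator for $(\pi',\sigma)$ is obtained from $T$ by repeatedly applying $T\mapsto T^-$ and composing with morphisms of the target. This follows from (L2) and the equality of orders in Lemma~\ref{lem:free}. By \eqref{eq:commute}, the claim follows.

Let $b$ be the largest position with $T_b\ne0$; it is active. We show next that
\begin{equation}\label{eq:noleft}
\text{the left translate of $T_b$ at $c$ is zero for every active $c\ne z$.}
\end{equation}
This translate is a restriction of $\Phi=T\otimes v_0\otimes(v_0^*)^{\otimes(z-b)}$, after we move the factor $V^*$ next to $M$. It suffices to show that $\Phi$ vanishes on the part of
\[
\bigoplus_{c'}E_{c'}M\otimes V^{\otimes(z-b)}
\]
with shift $\alpha_b+\dots+\alpha_{z-1}-\alpha_{c-1}$. If $c'$ is active, $\Phi$ vanishes on the whole summand, because $\sigma$ is reduced.

Let $c'$ be an inert label or a padding label. The right steps $F_j$ in this part must then have total shift
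\[
\alpha_b+\dots+\alpha_{z-1}-\alpha_{c-1}+\alpha_{c'-1}.
\]
This is possible only if $b<c<z$ in the coset of $z$. In that case the steps are indexed by the two sets
\[
A=\{c,\dots,z-1\},\qquad B=\{b,\dots,c-2\}\cup\{c'-1\}.
\]
No element of $A$ is equal or adjacent to an element of $B$. By \eqref{eq:hecke}, it suffices to consider the generalized eigenspaces in which the steps of $A$ come first.

After these steps we are in the summand of $M\otimes V^*\otimes V^{\otimes(z-c)}$ with shift $\alpha_c+\dots+\alpha_{z-1}-\alpha_{c'-1}$. Move $V^*$ back to the end. By linear independence of the $\alpha_j$, this summand lies in the tensor product of the domain of $T_c$ with $V^*$. But $T_c=0$, since $c>b$. This proves \eqref{eq:noleft}.

\textbf{Step 4. The contradiction.}
Take a composition series of the domain of $T_b$, and the first term on which $T_b$ is non-zero. Its top factor is a padding of a partner $\tilde\sigma$ of $\hat\pi$. By \eqref{eq:noleft}, $l_{\tilde\sigma}(c)=0$ for all active $c\ne z$. The label $z$ occurs once in $\tilde\sigma$, and it is the rightmost in its coset. By (L4), the inert labels of $\tilde\sigma$ are still dots.

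Suppose that $z$ is an end of an arc $[c,z]$. Then $c$ is active and $c\neq z$. By (L1), Proposition~\ref{prop:open}(i) and Lemma~\ref{lem:arc}(1), we have $l_{\tilde\sigma}(c)\ge1$, a contradiction.

Suppose that $z$ is a dot. Then the last dot of $\hat\pi$ is the last dot of the pair $(\hat\pi,\sigma)$, but the last but one of the pair $(\hat\pi,\tilde\sigma)$. The sign rule cannot hold for both pairs. This contradiction proves (1).

\textbf{Step 5. Deleting the first rows.}
Shift the inert dots, and then the good first row of $\pi^\natural$, far to the left. By Lemma~\ref{lem:free}, \eqref{eq:covered} is preserved.

We delete the arcs $[a,b]$ with $a$ in a first row, one at a time, realizing $\pi^\natural$ on the larger group. Fact (L1) applies to each of them. The map $\rho$ is injective for $\sigma$ and for its right translates at active labels. For a first row that is not good, this follows from Proposition~\ref{prop:open}(i), since $\sigma$ has no label in $a-\hf-\N$. For the good first row it follows from Proposition~\ref{prop:open}(ii): by (L4), the lengths of the arcs in those translates are bounded independently of the shift. So each deletion yields a partner of $\sigma$.

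By Lemma~\ref{lem:euler}, the left order of this partner at $c$ is
\[
r_\sigma(c-\hf)+d(c)-d_\sigma(c-\hf),
\]
where $d(c)$ is its multiplicity at $c$. Let $c$ lie outside the first rows. By Lemma~\ref{lem:arc}(2), deleting $[a,b]$ does not change this number if $c\ne b$. If $c=b$, it lowers $d(c)$ by one and raises $r_\sigma(c-\hf)$ by at most one. So \eqref{eq:covered} is preserved, and (2) follows.
\end{proof}

\subsection{Uniqueness of Reduced Partners}

\begin{theorem}\label{thm:unique}
\begin{enumerate}
\item[(1)] Two reduced partners of $\pi$ with the same inert labels are isomorphic.
\item[(2)] If $\pi$ and $\pi'$ have the same labels and a common reduced partner $\sigma$, then $\pi\simeq\pi'$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first deduce (2) from statement (1) for the reduced partners of $\sigma$. By Proposition~\ref{prop:key}(1), $\pi^\natural$ and $\pi'^\natural$ have the same labels outside the first rows. The sweep preserves the number of labels in each coset, so they have the same labels altogether.

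By Proposition~\ref{prop:key}(2), $\pi^\flat$ and $\pi'^\flat$ are reduced partners of $\sigma$. By Proposition~\ref{prop:key}(1), applied to $\sigma$, they have the same active labels.

These data determine the deleted arcs. A label $b$ of $\pi^\natural$ which lies outside the first rows and is missing from $\pi^\flat$ is joined to the first row of the coset $-b+\Z$. The labels left over in the good first row are dots. Those left over in any other first row, say in $a+\Z$, are joined to the first row of $-a+\Z$.

So $\pi^\natural$ and $\pi'^\natural$ have the same deleted arcs, and $\pi^\flat$ and $\pi'^\flat$ have the same inert labels. By (1) for $\sigma$, we get $\pi^\flat\simeq\pi'^\flat$. Hence $\pi^\natural\simeq\pi'^\natural$, and $\pi\simeq\pi'$.

We now prove (1) by induction on $|\pi|$. Let $\sigma$ and $\sigma'$ be reduced partners of $\pi$ with the same inert labels. By Proposition~\ref{prop:key}(1), they have the same labels. If $\pi$ has no arc, neither have $\sigma$ and $\sigma'$, by Lemma~\ref{lem:size}. Then $\sigma\simeq\sigma'$ by the sign rule.

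If $\pi$ has an arc, then $\pi^\flat$ is a common reduced partner of $\sigma$ and $\sigma'$. Lemma~\ref{lem:size}, used twice, gives
\[
|\pi^\flat|\le|\sigma|<|\pi| .
\]
So (1) holds for the reduced partners of $\pi^\flat$. By the first part of the proof, $\sigma\simeq\sigma'$.
\end{proof}

\section{Construction of the Lowest Descent}\label{sec:proofs}

In this section we prove Theorems~\ref{thm:main}, \ref{thm:formula} and \ref{thm:inj}. We show that every partner of $\pi$ can be transformed into the reduced one.

\subsection{Existence of a Partner}
First let $\pi$ have no arc. Insert one dot between any two consecutive dots of equal sign. Insert one more at each end where the extreme sign is $-$. Give the new dots the signs required by the sign rule. This produces a partner. If some sign of $\pi$ is $+$, the partner has at most $n-1$ labels.

For general $\pi$, choose in this way a partner $\sigma_{\rm d}$ of $\pi_{\rm d}$. Take a realization $M_0\to N_0$ of this pair in which $\pi_{\rm d}$ is on the larger group and only one of the two is padded. The corresponding padding $M$ of $\pi$ embeds in a representation $\operatorname{Ind}_P(\eta\otimes M_0)$, where $\eta$ is a character of $(\C^\times)^r$ and $r$ is the number of arcs of $\pi$.

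Evaluation at the identity gives a $P$-map $M\to\eta\otimes M_0$ with dense image. Compose it with $M_0\to N_0$, and apply Frobenius reciprocity for the smaller group. We obtain a non-zero operator from $M$ to a representation $\operatorname{Ind}(\eta'\otimes N_0)$ of finite length. An irreducible quotient of the closure of its image gives a partner of $\pi$.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:inj}}
Let $\sigma$ be a partner of $\pi$. Call a label $c$ of $\sigma$ \emph{free} if $\pi$ has no label in $c-\hf-\N$. We apply the following operations for as long as one of them is possible.

\begin{enumerate}
\item[(A)] Suppose that a free label is an end of an arc. Take the leftmost such label in its coset, and delete its arc. By (L1) and Proposition~\ref{prop:open}(i), the result is a partner of $\pi$.
\item[(B)] Suppose that a label $c$ is not free and that $l_\sigma(c)>0$. Replace $\sigma$ by a composition factor of $E_c\sigma$ on which the left translate induces a non-zero operator.
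\item[(C)] Suppose that all free labels are dots and that there are at least two. Bring two of them to the same position, by Lemmas~\ref{lem:euler} and~\ref{lem:free} and (L4). Delete them, as in (A).
\end{enumerate}

Operations (A) and (C) lower the dimension. Operation (B) keeps the dimension and moves a label that is not free to the left. So the process stops. No operation increases the dimension or any $N_\sigma(c)$, and (B) lowers $N_\sigma(c)$ at the label moved.

The final partner has at most one free label, and that label is a dot. By Lemma~\ref{lem:free} and its mirror image, this dot may be moved to any free good position. When it is far to the left, we have a reduced partner of $\pi$, and $\pi$ has no inert label.

By Proposition~\ref{prop:key}(1), the active labels of the final partner depend only on $\pi$. Since $\dim V-\dim W$ is odd, so does the number of its inert labels. By Theorem~\ref{thm:unique}(1), the final partner does not depend on the initial $\sigma$, once its free dot is placed at $a_0-\hf$. We call it $\partial\pi$.

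If $\pi$ has an arc, then $\partial\pi$ has at most $n-1$ active labels by Lemma~\ref{lem:size}. By parity it has at most $n-1$ labels in all. If $\pi$ has no arc, the same bound holds because $p\ge1$: we constructed a partner with at most $n-1$ labels. So $\partial\pi$ is a representation of $U(p-1-k_0,q-k_0)$ with $k_0\ge0$.

Assertions (i) and (ii) of Theorem~\ref{thm:main} follow from the monotonicity of the process. If $\sigma$ has the infinitesimal character of $\partial\pi$, no operation can be applied to it, and (iii) follows. Theorem~\ref{thm:inj} is Theorem~\ref{thm:unique}(2). \qed

\subsection{The Algorithm, and the Proof of Theorem~\ref{thm:formula}}\label{subsec:algorithm}
By Proposition~\ref{prop:key}(1), $\partial\pi$ has $n+2-w$ active labels, and they are as stated in Theorem~\ref{thm:formula}. By parity there is one further label exactly when $w$ is even. This gives the formula for $k_0$.

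The proof of Theorem~\ref{thm:unique} computes a reduced partner $\sigma$ from $\pi$ and the inert labels of $\sigma$, as follows.

\begin{enumerate}
\item[1.] Compute $\pi^\natural$. This gives the labels of $\sigma$. If $\pi$ has no arc, then $\sigma$ consists of dots whose signs are given by the sign rule, and we stop.
\item[2.] Compute $\pi^\flat$. The active labels of $\sigma^\natural$ outside its first rows are the active labels of $\pi^\flat$, increased by $\hf$. This gives all the labels of $\sigma^\natural$.
\item[3.] Compute $(\pi^\flat)^\natural$. This gives the active labels of $\sigma^\flat$. Comparing them with the labels of $\sigma^\natural$ gives the deleted arcs and the inert labels of $\sigma^\flat$.
\item[4.] Compute $\sigma^\flat$ recursively, as the reduced partner of $\pi^\flat$ with these inert labels.
\item[5.] Restore the first rows and the deleted arcs, to get $\sigma^\natural$. Undo the sweep with the operators $f_a$, to get $\hat\sigma$. Delete the last two dots.
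\end{enumerate}

Since $|\pi^\flat|<|\pi|$ in step 4, the recursion has depth at most $n$. \qed

\section{Translation across a Fence}\label{sec:fence}

In this section we return to the setting of \cite[\S5]{HKS}, where the infinitesimal characters are regular and all labels are good. Let $\bar a$ be the other end of the arc through a label $a$, and put $\bar a=a$ for a dot.

Suppose that one representation has the label $a$ and the other has the label $b=a+\hf$. By Lemma~\ref{lem:euler}, the right translate at $a$ is non-zero if and only if the left translate at $b$ is non-zero. In that case we say that \emph{the fence can be crossed}.

\begin{theorem}\label{thm:fence}
Let $\pi$ and $\sigma$ be partners with regular infinitesimal characters and only good labels. The fence between $a$ and $b=a+\hf$ can be crossed if and only if $\bar a<\bar b$ and at least one of $a,b$ is an end of an arc.
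\end{theorem}

\begin{proof}
We use induction on the number of arcs. If there is none, a non-zero translate gives, by (L3), a pair of partners in which two consecutive dots are interchanged and keep their signs. This contradicts the sign rule.

Otherwise, consider the arcs of maximal length in the two diagrams. Suppose that one of them has right end $a$ or left end $b$. Then the fence can be crossed, by Proposition~\ref{prop:open}(ii) and Lemma~\ref{lem:arc}(1). The maximality of the length gives $\bar a<\bar b$.

Now suppose that none of them has this form. Let $[s,t]$ be an arc of maximal length, and realize its owner on the larger group. Translate the other representation across the fence. By (L3), the result has no arc longer than $[s,t]$. So parts (2) and (3) of Lemma~\ref{lem:arc} apply.

If neither $a$ nor $b$ is an end of $[s,t]$, deleting this arc does not change the order, and we conclude by induction. If $s=a$ or $t=b$, we are in the exceptional case of Lemma~\ref{lem:arc}. All orders are at most one, so the translate vanishes. In this case $\bar a>\bar b$; for otherwise the other label would be the right end $a$, or the left end $b$, of an arc of maximal length.
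\end{proof}

In particular, no fence can be crossed for a pair of discrete series. Thus the strings of translations in \cite[\S5.5]{HKS} cannot change the interleaving pattern, whereas they often can when arcs are present.

\part{Some examples and a review of notation}\label{part:3}

\section{Examples}

\begin{example}[Discrete Series]
Let $\pi$ have labels $\lambda_1<\dots<\lambda_n$ with signs $s_1,\dots,s_n$. Then $\partial\pi$ is the discrete series with the following dots:
\begin{itemize}
\item a dot of sign $s_i$ at $\lambda_i+\hf$, for each $i<n$ with $s_i=s_{i+1}$;
\item a dot of sign $-$ at $\lambda_n+\hf$, if $s_n=-$;
\item a dot of sign $-$ at $\lambda_1-\hf$, if $s_1=-$.
\end{itemize}
Indeed, $\partial\pi$ has no arc, and these are the fewest and leftmost dots allowed by the sign rule. For $U(n)$ this is the lowest constituent in Weyl's branching law. For the signs $+-\dots-+$ it is the representation of $U(0)$, and the Bessel model is the Whittaker model.
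\end{example}

\begin{example}[A Non-Tempered Representation of $U(2,1)$]
Let $\pi$ have the arc $[-1,0]$ and a dot $+$ at $1$, and take $z_0=2$. The only simple root in the $\tau$-invariant is the one between $-1$ and $0$. So the sweep first brings four labels to $0$, and then moves three of them to $-1$. The labels of $\pi^\natural$ are $-1,-1,-1,-1,0$, and $w=4$.

Hence $k_0=0$, and $\partial\pi$ has the labels $-\tfrac32$ and $-\hf$. The first is a dot, so both are. By the sign rule, $\partial\pi$ is the discrete series of $U(1,1)$ with signs $-$ and $+$ at these labels.
\end{example}

\section{Guide to Notation}

\begin{center}
\begin{tabular}{ll}
$N_\sigma(c)$, $\Lambda_V$, $a_0$, $\partial\pi$, $w$ & Section 1\\
$d_M(a)$, $\chi_{a,b}$, dots, arcs, $E_a$, $F_a$, $e_a$, $f_a$, $\varepsilon_a$ & Section~\ref{sec:conv}\\
padding, realization, sign rule, $\rho$ & Section~\ref{sec:prelim}\\
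$T^\pm$, the orders $r$ and $l$ & Section~\ref{sec:trans}\\
inert, active, reduced, $|\pi|$, $\hat\pi$, $\pi^\natural$, $\pi^\flat$ & Section~\ref{sec:reduced}
\end{tabular}
\end{center}

\end{document}
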